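\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Aut{{\mathrm{Aut}}}
\def\Vir{{\mathrm{Vir}}}
\def\Tr{{\mathrm{Tr}}}
\def\Exp{{\mathrm{Exp}}}
\def\Diff{{\mathrm{Diff}}}
\def\Dom{{\mathrm{Dom}}}
\def\om{\omega}
\def\Om{\Omega}
\def\la{\lambda}
\def\ep{\varepsilon}
\def\ph{\varphi}

\title{{\bf The moonshine net from weight two fields\\ and an index count}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kawahigashi and Longo that the
moonshine vertex operator algebra has a corresponding local conformal net
with central charge $24$, vacuum character $J$, no irreducible DHR sector
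other than the vacuum, and the Monster as its automorphism group.
The net is defined by the fields of weight two. The identity
$J(-1/\tau)=J(\tau)$ shows that the subnet given by a Virasoro frame has
index $2^{48}$, and this forces the $\mu$-index to be $1$.
The proof uses no codes, lattice nets, orbifolds or $\alpha$-induction.
\end{abstract}

\section{Introduction}

A chiral conformal field theory can be described by its fields, which form
a vertex operator algebra, or by its bounded observables, which form a local
conformal net. The moonshine vertex operator algebra $V^\natural$ of Frenkel,
Lepowsky and Meurman \cite{FLM} is a basic example of the first description.
Kawahigashi and Longo \cite{KL3} found its counterpart in the second. They
proved that there is a local conformal net of injective type III$_1$ factors
which has central charge $24$ and vacuum character $J=j-744$, which is
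holomorphic (completely rational with $\mu$-index $1$), and whose automorphism
group is naturally identified with $\Aut(V^\natural)$, the Monster. We reprove
all these statements. They are collected in Theorem \ref{main}.

The proof in \cite{KL3} builds the net twice. The first construction starts
from $\Vir_{1/2}^{\otimes48}$, passes to the Leech lattice net by simple current
extensions, and takes a twisted orbifold. This gives holomorphy, while the
character requires an analysis of soliton sectors by $\alpha$-induction. The
second construction uses smeared Virasoro fields and gives the Monster action.
A structure theorem for framed nets then identifies the two.

Later work has put each half in a general setting. Carpi, Kawahigashi, Longo and
Weiner \cite{CKLW} recover the net and its automorphism group from their theory
of strongly local vertex operator algebras, which treats fields of all weights.
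They do not compute the sectors. Kawahigashi and Suthichitranont \cite{KS}
construct holomorphic framed nets from pairs of codes, again by
$\alpha$-induction. There are also general comparison theorems, for extensions
\cite{G} and for passing from nets and their representations to vertex operator
algebras and modules \cite{HT}. Recent preprints treat strong locality for all
simple unitary vertex operator algebras \cite{WY} and the equivalence of
representation categories in the strongly rational case \cite{O}. The theorem
can be deduced from such results and the representation theory of $V^\natural$,
but they are much harder than the theorem itself.

Our observation is that the first construction can be dropped with almost
nothing put in its place. For the net $\A$ generated by the weight two fields,
the central charge and the character are known from the start. A Virasoro frame
gives a subnet $\B\cong\Vir_{1/2}^{\otimes48}$, and the index $[\A:\B]$ is a sum
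of statistical dimensions with multiplicities. We never need the individual
multiplicities, because the leading term of $J(-1/\tau)=J(\tau)$ says that the
sum is $2^{48}$. Hence
$$\mu_\A=\mu_\B/[\A:\B]^2=4^{48}/(2^{48})^2=1.$$
The automorphism group is then found from the Reeh-Schlieder theorem. No field
of weight greater than two is ever smeared.

The individual tools are known. The use of Virasoro fields, together with the
irreducibility of the $196883$-dimensional representation, comes from
\cite[Section 5]{KL3}, and so does the idea of recovering an automorphism from
the action of fields on the vacuum. The relation between character asymptotics
and the $\mu$-index is due to Kawahigashi and Longo
\cite[Propositions 2 and 3]{KL2}, and is the closest precedent for Section 3.
In \cite{KL3} that work is used to deduce modular invariance from holomorphy.
We argue in the opposite direction and need only the three characters at $c=1/2$.
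Lemmas \ref{bound} and \ref{comm} are standard, and we include their proofs.
We quote the algebraic facts (V1)--(V3) on $V^\natural$ and the general facts
(N1)--(N4) on nets, stated below. All of them predate \cite{KL3}. The lattice
nets which that paper constructs along the way are not needed, and we do not
reconstruct them.

We follow \cite{KL1,C} for terminology. A local conformal net is an isotonous
family of von Neumann algebras $\A(I)$, indexed by the intervals of $S^1$, such
that algebras of disjoint intervals commute. It is covariant under a strongly
continuous projective unitary representation $U$ of $\Diff^+(S^1)$ with positive
energy, and a diffeomorphism which is the identity on $I$ acts trivially on
$\A(I)$. The vacuum $\Om$ is cyclic, and is the unique M\"obius invariant vector
up to a scalar. We write $I'$ for the interior of the complement of $I$, and
$\Aut(\A)$ for the group of unitaries which fix $\Om$ and normalize each $\A(I)$.

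\section{Weight two fields and their local conformal net}

Write $V=\bigoplus_{r\ge0}V_r$ for $V^\natural$, with vacuum $\Om$ and conformal
vector $\om$. For (V1) and (V2), see \cite[Chapter 12]{FLM} and \cite{T,M}.
Statement (V3) is from \cite{DMZ}; see \cite{M} for its form over $\R$.

\begin{itemize}
\item[(V1)] The central charge is $24$ and $\sum_r(\dim V_r)q^{r-1}=J(\tau)$, where
$q=e^{2\pi i\tau}$. In particular $V_0=\C\Om$ and $V_1=0$. The space $V_2$
generates $V$.
\item[(V2)] $V$ is the complexification of a real vertex operator algebra $V_\R$
with a positive definite invariant bilinear form. The group $\Aut(V)$ is the
Monster, and it preserves $V_\R$ and the form. If $W=V_\R\cap V_2$, then
$W/\R\om$ is an irreducible $\Aut(V)$-module.
\item[(V3)] We have $\om=e^1+\cdots+e^{48}$, where the modes of the vectors
$e^k\in W$ form mutually commuting Virasoro algebras of central charge $1/2$.
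\end{itemize}

Extend the form to an inner product, antilinear in the first variable, with
$\|\Om\|=1$. Let $H$ be the completion of $V$. Put $N=L_0+1$, and give
$D=\Dom(N)$ the norm $\|Nv\|$. For $a\in V_2$ write $Y(a,z)=\sum_n a_nz^{-n-2}$.
Then $a_nV_r\subset V_{r-n}$ and $a_{-2}\Om=a$. Since $L_1a=0$, invariance of the
form gives $(u,a_nv)=(a_{-n}u,v)$ for $a\in W$. By the commutator formula for
vertex operators, $[a_m,b_n]$ is a polynomial in $m$ when $m+n$ is fixed, and
\begin{equation}\label{vir}
[L_m,a_n]=(m-n)a_{m+n}+\tfrac16(m^3-m)(\om,a)\,\delta_{m+n,0}.
\end{equation}

The Virasoro algebras in (V3) act unitarily, so $V$ is an orthogonal sum of
irreducible unitary modules,
\begin{equation}\label{dec}
V\cong\bigoplus_{h\in\{0,1/2,1/16\}^{48}}
m_h\,L(\tfrac12,h_1)\otimes\cdots\otimes L(\tfrac12,h_{48}),
\end{equation}
as in \cite{DMZ}. The multiplicities are finite because each $V_r$ is finite
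dimensional, and $m_0=1$.

We begin with the linear energy bound of \cite{GW,BS}. The same recursion is
used in \cite[Lemma 2.2]{WY}.

\begin{lemma}\label{bound}
For each $a\in W$ there is a constant $C$ with
$\|a_nv\|\le C(1+|n|)^{3/2}\|Nv\|$ for all $n$ and all $v\in V$.
\end{lemma}

\begin{proof}
First let $a=e^k$. By (\ref{dec}) we have $0\le a_0\le L_0$, which settles $n=0$.
Fix $n\ge1$. Let $p(r)$ be the squared norm of $a_{-n}$ on $V_r$, with $p(r)=0$
for $r<0$. Taking adjoints, the squared norm of $a_n$ on $V_r$ is $p(r-n)$.
The relation $[a_n,a_{-n}]=2na_0+(n^3-n)/24$ gives $p(r)\le p(r-n)+2nr+n^3$,
and hence $p(r)\le2n^3(r+1)^2$. A fixed mode sends different $V_r$ to orthogonal
subspaces, so the bound holds for $e^k$.

The vectors of $W$ which satisfy such a bound form an $\Aut(V)$-invariant
subspace. It contains all the $e^k$, so it properly contains $\R\om$.
By (V2) it is $W$.
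\end{proof}

Let $B(D,H)$ be the space of bounded operators from $D$ to $H$. For $a\in V_2$
and a smooth function $f(\theta)=\sum_n\hat f_ne^{in\theta}$, the lemma shows that
$$\Phi_a(f)=\sum_n\hat f_n\,a_n$$
converges in $B(D,H)$ and depends continuously on $f$. It is symmetric if $a\in W$
and $f$ is real.

For symmetric $X,Y\in B(D,H)$, the equation $[X,Y]=Z$ will mean
$$(Xu,Yv)-(Yu,Xv)=(u,Zv),\qquad u,v\in D.$$
When $Z\in B(D,H)$, it suffices by continuity to check this for $u,v\in V$.
For example, $[N,\Phi_a(f)]=i\Phi_a(f')$.

The next lemma is a version of the commutator theorems in \cite{N,DF,F}. It will
give both locality and covariance.

\begin{lemma}\label{comm}
Let $X\in B(D,H)$ be symmetric, with $[N,X]=X_1$ for some $X_1\in B(D,H)$.
Then $X$ is essentially self-adjoint and $e^{itX}D=D$. If $Y_t$, $t\in\R$, is a
$C^1$ family of symmetric operators in $B(D,H)$ with $\dot Y_t=i[X,Y_t]$, then
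$e^{itX}Y_0e^{-itX}=Y_t$ on $D$.
\end{lemma}

\begin{proof}
For $\ep>0$ put $R=(1+\ep N)^{-1}$ and $M=1-R=\ep NR$. Let $u\in H$ and
$v\in\Dom(X^*)$. Substituting $u=Ru+\ep NRu$ and $v=Rv+\ep NRv$, we get
$$(u,XRv)-(XRu,v)=\ep(Ru,X_1Rv).$$
With $C$ the norm of $X_1$, this gives
\begin{equation}\label{moll}
\|XRv-RX^*v\|\le C\|Mv\|.
\end{equation}
As $\ep\to0$ we obtain $Rv\to v$ and $XRv\to X^*v$. Thus $X^*$ is the closure of
$X$, and we denote it by $X$ as well.

Now (\ref{moll}) reads $\|MXv-XMv\|\le C\|Mv\|$. Let $v\in D$ and $v_t=e^{itX}v$.
Since $(Mv_t,XMv_t)$ is real, $|\frac d{dt}\|Mv_t\|^2|\le2C\|Mv_t\|^2$, so
$\|Mv_t\|\le e^{C|t|}\|Mv\|$. Dividing by $\ep$ and letting $\ep\to0$, we find
that $v_t\in D$ and $\|Nv_t\|\le e^{C|t|}\|Nv\|$.

Finally, let $u,v\in D$ and $F(t)=(u_t,Y_tv_t)$. We have
$$F(s)-F(t)=(u_s-u_t,Y_sv_s)+((Y_s-Y_t)u_t,v_s)+(Y_tu_t,v_s-v_t).$$
As $s\to t$, the vectors $Y_sv_s$ stay bounded. Pairing with vectors of $D$ shows
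that they converge weakly to $Y_tv_t$. Therefore
$$F'(t)=(iXu_t,Y_tv_t)+(u_t,\dot Y_tv_t)+(Y_tu_t,iXv_t)=0.\qedhere$$
\end{proof}

\begin{definition}
For an interval $I$, let $\A(I)$ be the von Neumann algebra on $H$ generated by
the unitaries $e^{i\Phi_a(f)}$, where $a\in W$ and $f$ is real with support in $I$.
\end{definition}

We identify a real function $\ph$ with the vector field $\ph\,d/d\theta$, and use
the following fact \cite{GW,TL}, \cite[Section 2.4]{C}, \cite[Section 3]{CKLW}.

\begin{itemize}
\item[(N1)] A unitary Virasoro module on which $L_0$ is diagonalizable with
spectrum in $\{0,1,2,\dots\}$ integrates to a strongly continuous projective
unitary representation $U$ of $\Diff^+(S^1)$. Up to a phase,
$U(\Exp\,\ph)=e^{iT(\ph)}$, where $T(\ph)=\sum_n\hat\ph_nL_n$. The operators
$L_0,L_{\pm1}$ integrate to a unitary representation of the M\"obius group.
The exponentials generate $\Diff^+(S^1)$. Those with $\ph$ supported in $I$
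generate a dense subgroup of the diffeomorphisms which are the identity on $I'$.
\end{itemize}

\begin{theorem}\label{net}
The family $\A$ is a local conformal net with central charge $24$ and vacuum
character $J$.
\end{theorem}

\begin{proof}
{\sl Locality.} Let $a,b\in W$, and let $f,\ph$ be real with disjoint supports.
For $u\in V_r$ and $v\in V_{r+s}$ we have $(u,[a_m,b_n]v)=P(m)\delta_{m+n,s}$ for
some polynomial $P$. Hence
$$(\Phi_a(f)u,\Phi_b(\ph)v)-(\Phi_b(\ph)u,\Phi_a(f)v)
=\sum_mP(m)\hat f_m\hat\ph_{s-m}.$$
This is a Fourier coefficient of $\ph\cdot P(-i\,d/d\theta)f$, which is the zero
function. Lemma \ref{comm} with constant $Y_t=\Phi_b(\ph)$ shows that
$e^{i\Phi_a(f)}$ and $e^{i\Phi_b(\ph)}$ commute.

{\sl Covariance.} Here $T(\ph)=\Phi_\om(\ph)$. For $a\in W$ and real $f,\ph$,
equation (\ref{vir}) gives
$$i[T(\ph),\Phi_a(f)]=\Phi_a(\ph'f-\ph f')+\kappa(f),$$
where the real scalar $\kappa(f)$ is continuous in $f$. The push-forward $f_t$ of
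the vector field $f$ by $\Exp(t\ph)$ satisfies $\dot f_t=\ph'f_t-\ph f_t'$.
Lemma \ref{comm}, applied to $Y_t=\Phi_a(f_t)+\int_0^t\kappa(f_s)\,ds$, gives
\begin{equation}\label{cov}
e^{iT(\ph)}\Phi_a(f)e^{-iT(\ph)}=\Phi_a((\Exp\,\ph)_*f)+\text{a real scalar}.
\end{equation}
By (N1), $U(\gamma)\A(I)U(\gamma)^*=\A(\gamma I)$ for all $\gamma$. If $\gamma$ is
the identity on $I$, then $U(\gamma)\in\A(I')$ by (N1), so it commutes with $\A(I)$.

{\sl The vacuum.} The vector $\Om$ is M\"obius invariant and spans the kernel of
$L_0\ge0$. Let $E$ be the projection onto the closure of $(\bigvee_I\A(I))\Om$.
It commutes with rotations, so it preserves $V$. It commutes with each $\A(I)$, so
on $V$ it commutes with $\Phi_a(f)$ when $f$ is supported in an interval. By a
partition of unity, it commutes with all modes $a_n$, $a\in W$. Since $E\Om=\Om$
and $W$ generates $V$, we have $E=1$.

Isotony is clear. The central charge and the character are those in (V1).
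\end{proof}

\section{The Virasoro frame and the $\mu$-index}

We recall three groups of facts. For (N2), see \cite{BGL} and
\cite[Section 2.1]{C}.

\begin{itemize}
\item[(N2)] In a nontrivial local conformal net, $\A(I)$ is a type III$_1$ factor,
$\Om$ is cyclic for it, and $\A(I)=\A(I')'$. The modular groups of the algebras
$\A(I)$ with respect to $\Om$ generate the representation of the M\"obius group.
\item[(N3)] The net $\Vir_{1/2}$, generated by the $e^{iT(f)}$ on the completion of
$L(\frac12,0)$, is completely rational with $\mu$-index $4$. For $h=0,1/2,1/16$, it
has a representation $\la_h$ on the completion of $L(\frac12,h)$, which sends
$e^{iT(f)}$ to the corresponding unitary of that module. The statistical
dimensions are $d_0=d_{1/2}=1$ and $d_{1/16}=\sqrt2$. (See \cite[Section 3]{KL1},
based on \cite{X}, and \cite[Section 2.4]{C}.)
\item[(N4)] If $\B\subset\A$ is a completely rational subnet of finite index, then
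$\A$ is completely rational \cite{L2} and $\mu_\B=[\A:\B]^2\mu_\A$
\cite[Proposition 24]{KLM}. The $\mu$-index of a completely rational net is the sum
of the squared statistical dimensions of all its irreducible DHR sectors \cite{KLM}.
\end{itemize}

Put $d(h)=d_{h_1}\cdots d_{h_{48}}$. Let $\B(I)\subset\A(I)$ be generated by the
$e^{i\Phi_{e^k}(f)}$, where $1\le k\le48$ and $f$ is real with support in $I$.
By (\ref{cov}), $\B$ is a covariant subnet.

\begin{lemma}\label{index}
We have $\B\cong\Vir_{1/2}^{\otimes48}$ and $[\A:\B]=\sum_hm_hd(h)<\infty$.
\end{lemma}

\begin{proof}
On each summand of (\ref{dec}), $\Phi_{e^k}(f)$ acts as $T(f)$ in the $k$-th factor.
Since $V$ is a core for $\Phi_{e^k}(f)$, it follows from (N3) that $\B$ is the image
of $\Vir_{1/2}^{\otimes48}$ in the representation
$$\pi=\bigoplus_hm_h\,\la_{h_1}\otimes\cdots\otimes\la_{h_{48}}.$$
The summand containing $\Om$ is the vacuum representation, which proves the first
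claim. Statistical dimensions add under direct sums and multiply under tensor
products, so $d(\pi)=\sum_hm_hd(h)$. This is a finite sum.

The equality $[\A:\B]=d(\pi)$ is a general fact \cite{LR}, and we recall the reason.
By definition, $d(\pi)^2$ is the minimal index of the composite inclusion
$$\B(I)\subset\A(I)=\A(I')'\subset\B(I')'.$$
The second step is the commutant of $\B(I')\subset\A(I')$, so both steps have index
$[\A:\B]$. The minimal index is multiplicative \cite{L1}, and the claim follows.
\end{proof}

\begin{lemma}\label{count}
We have $\sum_hm_hd(h)=2^{48}$.
\end{lemma}

\begin{proof}
Let $\chi_0,\chi_{1/2},\chi_{1/16}$ be the characters $\Tr\,q^{L_0-1/48}$ of the three
modules in (N3). Their classical transformation law \cite[Chapter 10]{DMS} is
$$\begin{pmatrix}\chi_0\\ \chi_{1/2}\\ \chi_{1/16}\end{pmatrix}(-1/\tau)
=\frac12\begin{pmatrix}1&1&\sqrt2\\ 1&1&-\sqrt2\\ \sqrt2&-\sqrt2&0\end{pmatrix}
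\begin{pmatrix}\chi_0\\ \chi_{1/2}\\ \chi_{1/16}\end{pmatrix}(\tau).$$
Let $\tau\to i\infty$. Then $q^{1/48}\chi_0(\tau)\to1$, and the corresponding limits
for the other two characters are $0$. Reading off the first column of the matrix, we
get $q^{1/48}\chi_{h_k}(-1/\tau)\to d_{h_k}/2$. By (\ref{dec}) and the modular
invariance of $J$,
$$qJ(\tau)=qJ(-1/\tau)=\sum_hm_h\prod_{k=1}^{48}q^{1/48}\chi_{h_k}(-1/\tau).$$
The left side tends to $1$, and the right side tends to $2^{-48}\sum_hm_hd(h)$.
\end{proof}

\begin{theorem}\label{holo}
The net $\A$ is completely rational with $\mu_\A=1$. Its only irreducible DHR sector
is the vacuum sector, and its local algebras are injective type III$_1$ factors.
\end{theorem}

\begin{proof}
The tensor power $\B$ is completely rational with $\mu_\B=4^{48}$, by (N3). The two
lemmas give $[\A:\B]=2^{48}$. By (N4), $\A$ is completely rational with $\mu_\A=1$,
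so it has just one irreducible sector. Complete rationality includes the split
property, which makes the factors in (N2) injective.
\end{proof}

\section{Automorphisms of the net}

Every $g\in\Aut(V)$ extends to a unitary on $H$, by (V2). It fixes $\Om$, preserves
$W$ and satisfies $g\Phi_a(f)g^*=\Phi_{ga}(f)$. Thus $\Aut(V)\subset\Aut(\A)$.
For the opposite inclusion we need one lemma.

\begin{lemma}\label{modes}
Let $g\in\Aut(\A)$. Then $g$ preserves each $V_r$, and $ga_ng^{-1}=(ga)_n$ on $V$ for
all $a\in V_2$ and all $n$.
\end{lemma}

\begin{proof}
The unitary $g$ commutes with the modular groups, and hence with the M\"obius group
by (N2). So it preserves each $V_r$ and commutes with $L_{-1}$. By linearity we may
assume $a\in W$. Put $b=ga\in V_2$, and let $\bar b$ be its conjugate with respect to
$W$. From $Y(a,z)\Om=e^{zL_{-1}}a$ we get $g\Phi_a(f)\Om=\Phi_b(f)\Om$.

Let $f$ be real with support in $I$, and let $x\in\A(I')$ and $v\in V$. If $Z$ is a
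self-adjoint operator affiliated with $\A(I)$ whose domain contains $V$, then
$$(x\Om,Zv)=(xZ\Om,v).$$
This applies to $g\Phi_a(f)g^*$, and to $\Phi_w(f)$ when $w\in W$ is the real or the
imaginary part of $b$. Therefore
$$(x\Om,g\Phi_a(f)g^*v)=(xg\Phi_a(f)\Om,v)=(x\Phi_b(f)\Om,v)
=(x\Om,\Phi_{\bar b}(f)v).$$
The vectors $x\Om$ are dense by (N2), so $g\Phi_a(f)g^*=\Phi_{\bar b}(f)$ on $V$.
By a partition of unity and linearity this holds for all $f$, and so
$ga_ng^{-1}=\bar b_n$. Taking $n=-2$ and applying both sides to $\Om$ gives
$ga=\bar b$.
\end{proof}

\begin{theorem}\label{main}
The weight two fields of $V^\natural$ generate a local conformal net $\A$ of injective
type III$_1$ factors on the completion of $V^\natural$. It is an extension of
$\Vir_{1/2}^{\otimes48}$ with central charge $24$ and vacuum character $J$. It is
holomorphic, so the vacuum is its only irreducible DHR sector. Restriction to
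$V^\natural$ is an isomorphism of $\Aut(\A)$ onto $\Aut(V^\natural)$, the Monster group.
\end{theorem}

\begin{proof}
By Theorems \ref{net} and \ref{holo} and Lemma \ref{index}, it remains to show that
each $g\in\Aut(\A)$ restricts to an automorphism of $V$. The vectors $a\in V$ with
$gY(a,z)g^{-1}=Y(ga,z)$ form a vertex subalgebra, because $Y(a_{(n)}b,z)$ is the $n$-th
product of the fields $Y(a,z)$ and $Y(b,z)$. This subalgebra contains $V_2$ by
Lemma \ref{modes}, so it is $V$.

Finally, $g$ fixes $\om$. Indeed, applying (\ref{vir}) with $m=-2$ and $n=0$ to $\Om$
gives $a_0\om=2a$ for all $a\in V_2$. Since $(g\om)_0=gL_0g^{-1}=L_0$, we get
$2g\om=L_0\om=2\om$.
\end{proof}

\begin{remark}
By the Trotter product formula, any spanning subset of $W$ generates the same net.
In particular, $\A$ is generated by the Monster conjugates of the frame. So it is the
net of \cite[Corollary 5.3]{KL3}, which is identified there with the twisted orbifold
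of the Leech lattice net. We have not used that identification.
\end{remark}

\end{document}
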